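\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Isotropy on products of real projective spaces]{Isotropy subgroups of actions on products of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $G=(\bbZ/2)^r$ acts cellularly, and trivially on mod-$2$ cohomology, on a finite-dimensional complex with the mod-$2$ cohomology ring of $\bbR P^{n_1}\times\dots\times\bbR P^{n_k}$, then the index of every maximal isotropy subgroup divides $\prod(n_i+1)$. If this subgroup has rank $s$, and either $s=0$ or all $n_i\geq 2^{s+6}$, then $r-s\leq\sum\min\{\nu(n_i),s+2\}$, where $2^{\nu(n)}$ is the largest power of $2$ dividing $n+1$. Both bounds are attained for every choice of dimensions, and the case $s=0$ is Cusick's conjecture. The divisibility theorem extends to all spaces whose mod-$2$ cohomology is finite and generated in degree one. We also give bounds for actions that are nontrivial on cohomology.
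\end{abstract}

\maketitle

\section{Introduction}

A basic problem in transformation groups is to decide how large the isotropy subgroups must be when $G=(\bbZ/2)^r$ acts on a given space. The rank conjecture for products of spheres is the best known instance. VandeBogert \cite[Corollary B]{V} recently proved it at the prime $2$, along with Carlsson's conjecture, by showing that every $G$-action on a finite complex $X$ has an orbit with at most $\dim H^*(X;\bbF_2)$ points.

For products of real projective spaces one expects the answer to depend on the residues of the dimensions rather than on their size. For $n\geq1$ let $\nu(n)$ be the exponent of $2$ in $n+1$, and put
\[
\mu_s(n)=\min\{\nu(n),\,s+2\}\qquad(s\geq0).
\]
Thus $\mu_0(n)$ is $0$, $1$ or $2$ according as $n$ is even, $n\equiv1$ or $n\equiv 3\pmod 4$.

\begin{conjecture}[Cusick \cite{Cu}]\label{conj:Cusick}
If $(\bbZ/2)^r$ acts freely, and trivially on mod-$2$ cohomology, on a finite complex with the mod-$2$ cohomology ring of $\prod_{i=1}^k\bbR P^{n_i}$, then $r\leq\sum_i\mu_0(n_i)$.
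\end{conjecture}

Cusick proved this when no $n_i$ is $3$ modulo $4$, using methods of Carlsson \cite{Ca}. Adem and Yal\c{c}\i n \cite{AY} treated equidimensional products, allowing a nontrivial action on cohomology. Yal\c{c}\i n \cite{Y2}, continuing \cite{Y1}, proved the conjectured inequality for finite-dimensional complexes with the homotopy type of $\prod\bbR P^{n_i}$.

Actions on such spaces that are not free were considered by Hsiang and Su \cite{HS}. If $s$ is the largest rank of an isotropy subgroup, VandeBogert's theorem gives $r-s\leq\sum\log_2(n_i+1)$, and \cite[Examples 2.8]{AY} show that $r-s$ can be much larger than $2k$. In this paper we extend the theorem of \cite{Y2} to actions with arbitrary isotropy, assuming only that
\begin{equation}\label{eqn:Ring}
H^*(X;\bbF_2)\cong\bbF_2[t_1,\dots,t_k]/(t_1^{n_1+1},\dots,t_k^{n_k+1}),\qquad |t_i|=1,\quad n_i\geq 1.
\end{equation}
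An isotropy subgroup is called \emph{maximal} if it is maximal under inclusion.

\begin{theorem}\label{thm:Main}
Let $G=(\bbZ/2)^r$ and let $X$ be a finite-dimensional $G$-CW-complex satisfying \eqref{eqn:Ring}, with trivial action on mod-$2$ cohomology. Let $s$ be the rank of any maximal isotropy subgroup. Then:
\begin{enumerate}
\item[(a)] $r-s\leq\sum_i\nu(n_i)$.
\item[(b)] $r-s\leq\sum_i\mu_s(n_i)+\#\{i : 2\leq\nu(n_i)\leq s+1\}$.
\item[(c)] If $n_i\geq2^{s+6}$ for all $i$, then $r-s\leq\sum_i\mu_s(n_i)$.
\end{enumerate}
\end{theorem}

For a free action $s=0$ and the last term in (b) vanishes, so (b) contains Conjecture \ref{conj:Cusick} and the main theorem of \cite{Y2}. For every $s$ and every $n_1,\dots,n_k$ there is a smooth action on $\prod\bbR P^{n_i}$ with $r-s=\sum\mu_s(n_i)$ (Example \ref{ex:Sharp}). Hence (c) is sharp for every $s$, and for each product (a) is the best bound that does not depend on $s$.

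Part (a) says that the index of a maximal isotropy subgroup divides the total Betti number. In this form it holds much more widely, and turns VandeBogert's inequality into a divisibility.

\begin{theorem}\label{thm:Divisibility}
Let $G=(\bbZ/2)^r$ and let $X$ be a connected finite-dimensional $G$-CW-complex. Suppose that $H^*(X;\bbF_2)$ is finite and generated in degree one, and that $G$ acts trivially on it. Then the index of every maximal isotropy subgroup divides $\dim H^*(X;\bbF_2)$.
\end{theorem}

This applies, for example, to products of real toric manifolds, real complete flag manifolds, and the real Milnor manifolds studied in \cite{Si}. Some hypothesis on the action is needed here: $(\bbZ/2)^2$ acts freely on a connected four-fold cover of $S^1\vee S^1$, whose total Betti number is $6$. For products of projective spaces we can treat all actions, at the cost of the term
\[
\tau=\#\{(i,j) : i\neq j,\ n_j<2^{\nu(n_i)}\}.
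\]

\begin{theorem}\label{thm:Nontrivial}
Let $G=(\bbZ/2)^r$, let $X$ be any finite-dimensional $G$-CW-complex satisfying \eqref{eqn:Ring}, and let $s$ be the largest rank of an isotropy subgroup. If $G$ permutes $t_1,\dots,t_k$, then inequalities \textup{(a)} and \textup{(b)} of Theorem \ref{thm:Main} hold. In general they hold after adding $\tau$ to the right-hand sides.
\end{theorem}

For instance, if all $n_i\geq4$ and no $n_i$ is $7$ modulo $8$, then $\tau=0$, and Cusick's inequality holds for every free action, whatever it does on cohomology.

We work with the extension $1\to V\to\Gamma\to G\to1$ determined by the action, where $V=H_1(X;\bbF_2)$. In Section \ref{sect:Extension} we show that the relations of $H^*(X;\bbF_2)$ come from the cohomology of $\Gamma$. In Section \ref{sect:Index} we bound the index of a maximal elementary abelian subgroup of $\Gamma$, using the algebraic form of VandeBogert's theorem, and deduce Theorem \ref{thm:Divisibility}. Section \ref{sect:Relations} makes the relations explicit for products of projective spaces. In Section \ref{sect:Irreducible} we adapt the irreducibility argument of \cite{Y2} so that it needs no integral cohomology. In Section \ref{sect:Stable} we apply it to a formal Stiefel--Whitney class and obtain part (c). The remaining proofs, and the cases we leave open, are in Section \ref{sect:MainThm}.

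\section{The group extension associated to an action}\label{sect:Extension}

From now on cohomology has coefficients in $\bbF_2$, and $G=(\bbZ/2)^r$. We write $H^*_G(X)$ for the cohomology of the Borel construction and $c|_H$ for the restriction of a class to a subgroup. We need the Leray--Hirsch theorem in the following form.

\begin{lemma}\label{lem:LH}
Let $Q$ be a finite group and $X$ a connected finite-dimensional $Q$-CW-complex. Suppose that $H^*(X)$ has a finite homogeneous basis permuted by $Q$, and that each basis element $m$, with stabilizer $Q_m$, extends to a class $\widetilde m\in H^*_{Q_m}(X)$. Then the map
\[
\bigoplus_m H^*(Q_m)\to H^*_Q(X),\qquad (c_m)\mapsto\sum_m\tr_{Q_m}^Q(c_m\widetilde m),
\]
where $m$ runs over orbit representatives, is bijective. Moreover, every elementary abelian $2$-subgroup of $Q$ has a fixed point.
\end{lemma}

\begin{proof}
The class $\widetilde m$ is a morphism $\bbF_2[-|m|]\to C^*(X)$ in the derived category of $\bbF_2Q_m$. Its adjoint is a morphism $\bbF_2[Q/Q_m][-|m|]\to C^*(X)$ over $Q$, and the sum of these is a quasi-isomorphism. Hypercohomology and Shapiro's lemma give the first assertion. The hypotheses pass to every subgroup $H$, and the summand $m=1$ shows that $H^*(H)\to H^*_H(X)$ is injective. If $H$ is elementary abelian, then $X^H\neq\emptyset$ by the localization theorem \cite[Chapter 3]{AP}.
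\end{proof}

Let $X$ be a connected finite-dimensional $G$-CW-complex such that $A=H^*(X)$ is finite and generated in degree one. Let $\widetilde X\to X$ be the cover with group $V=H_1(X;\bbF_2)$. The lifts of the elements of $G$ to $\widetilde X$ form an extension
\[
1\to V\to\Gamma\to G\to1.
\]
It is central when $G$ acts trivially on $A$. We have $H^*_\Gamma(\widetilde X)=H^*_G(X)$ and $H^*_V(\widetilde X)=A$. Put
\[
S=H^*(V),\qquad J=\ker(S\to A),\qquad K=\ker\bigl(H^*(\Gamma)\to H^*_G(X)\bigr).
\]
Then $S$ is the polynomial ring on $V^*=H^1(X)$, and $A=S/J$.

\begin{proposition}\label{pro:Relations}
Suppose that $G$ acts trivially on $A$.
\begin{enumerate}
\item A subgroup of $G$ has a fixed point if and only if its preimage in $\Gamma$ is elementary abelian.
\item There is an isomorphism of graded vector spaces $(H^*(\Gamma)/K)\otimes S\cong H^*(\Gamma)\otimes A$.
\item The ideal $J$ is generated by the classes $c|_V$ with $c\in K$.
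\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Pi=\Gamma\times V$ act on $\widetilde X$ through its first factor, and let $\pi:\Pi\to\Gamma$ be the multiplication homomorphism. Its kernel is the diagonal $\Delta\leq V\times V$, which acts freely on $\widetilde X$ with quotient $X$. Hence
\[
H^*_G(X)\otimes S=H^*_\Pi(\widetilde X)=H^*_\Gamma(X),
\]
where on the right $\Gamma=\Pi/\Delta$ acts on $X$ through $G$. For $f\in S$, the class $1\otimes f$ restricts on the fiber $X$ to the image of $f$ in $A$. So Lemma \ref{lem:LH} applies to $Q=\Gamma$, with $\widetilde m=1\otimes m$ for a set of monomials $m$ that form a basis of $A$. This gives the ``if'' part of (1). Conversely, if $H$ fixes $x\in X$, the lifts fixing a chosen point over $x$ split the central extension over $H$.

The lemma also shows that $H^*(\Pi)\to H^*_\Pi(\widetilde X)$ is onto. Its kernel is $K\otimes S$, and (2) follows. Finally, let $f\in J$. Then $1\otimes f$ vanishes on the fiber, so
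\[
1\otimes f+\sum_m\pi^*(c_m)(1\otimes m)\in K\otimes S
\]
for some $c_m\in H^*(\Gamma)$ of positive degree. Restriction to $\Delta$ kills each $\pi^*(c_m)$ and gives $f\in(K|_V)S$. The inclusion $K|_V\subseteq J$ is clear.
\end{proof}

\section{Elementary abelian subgroups of central extensions}\label{sect:Index}

In this section $1\to V\to\Gamma\to G\to1$ is any central extension of elementary abelian $2$-groups, $k=\rk V$, and $S=H^*(V)$. Call a subalgebra of $S$ \emph{standard, with exponents $b_1,\dots,b_k$}, if it equals
\[
\bbF_2[y_1^{2^{b_1}},\dots,y_k^{2^{b_k}}]
\]
for some basis $y_1,\dots,y_k$ of $V^*$. The ring $S$ is free of rank $2^{\sum b_j}$ over such a subalgebra. Since $V$ is central, the image $D$ of $H^*(\Gamma)\to S$ is standard (see \cite{BH} and \cite[Section 2.5]{Ku}). We call its exponents the \emph{exponents of the extension}. For $\Gamma_1\leq\Gamma$, let $W(\Gamma_1)\leq V$ be the subgroup generated by the squares in $\Gamma_1$.

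For a polynomial $f$ on a vector space and a vector $v$, define the divided derivatives by $f(y+Tv)=\sum_j(\partial_v^{(j)}f)(y)\,T^j$. We abbreviate $\partial_v=\partial_v^{(1)}$ and $\delta_v=\partial_v^{(2)}$. All these operators commute, and
\[
\delta_v^2=0,\qquad\delta_{v+x}=\delta_v+\partial_v\partial_x+\delta_x,\qquad
\delta_v(fg)=f\delta_vg+\partial_vf\,\partial_vg+g\delta_vf.
\]
So on the polynomials killed by $\partial_x$ for all $x$ in a subspace $W$, the operators $\delta_v$ with $v\in W$ are derivations and depend linearly on $v$.

Fix a maximal elementary abelian subgroup $E\leq\Gamma$. It contains $V$, so it is normal and $E=H\times V$ for some $H$. Put $s=\rk H$ and $R=H^*(H)$. Let $G'$ be a complement to $E/V$ in $C_\Gamma(E)/V$, let $\Gamma'\leq\Gamma$ be its preimage, and put $\Lambda=\Gamma/C_\Gamma(E)$. Then $C_\Gamma(E)=H\times\Gamma'$, every involution of $\Gamma'$ lies in $V$, and
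\begin{equation}\label{eqn:Index}
r-s=\rk\Lambda+\rk G'.
\end{equation}

The group $\Lambda$ acts faithfully on $H^*(E)=R\otimes S$. Each element fixes $R$ and adds to every $y\in V^*$ an element of $H^1(H)$. Therefore, for every standard subalgebra $D_1$, it preserves $R\otimes D_1$ and acts faithfully on it. If $D'$ is the image of $H^*(\Gamma')\to S$, then
\begin{equation}\label{eqn:Image}
c|_E\in(R\otimes D')^\Lambda\qquad\text{for all }c\in H^*(\Gamma).
\end{equation}
The generators of $D'$ are squares or linear forms vanishing on $W(\Gamma')$, so $D'$ is killed by $\partial_x$ for all $x\in W(\Gamma')$. For $y\in V^*$ we also have the $\Lambda$-invariant class
\[
p_H(y)=\prod_{h\in H^1(H)}(y+h),
\]
which restricts to $y^{2^s}$ on $V$.

\begin{lemma}\label{lem:Degree}
Let $D_1$ be standard with exponents $c_1,\dots,c_k$. Suppose that $(R\otimes D_1)^\Lambda$ contains homogeneous elements $f_1,\dots,f_k$ with $f_j|_V=y_j^{2^{a_j}}$ for some basis $y_1,\dots,y_k$ of $V^*$. Then $\rk\Lambda+\sum c_j\leq\sum a_j$.
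\end{lemma}

\begin{proof}
The $f_j$ and a basis of $H^1(H)$ form a homogeneous system of parameters of $R\otimes S$. So $R\otimes S$ is free of rank $2^{\sum a_j}$ over $R[f_1,\dots,f_k]$. Pass to fraction fields in
\[
R[f_1,\dots,f_k]\subseteq(R\otimes D_1)^\Lambda\subseteq R\otimes D_1\subseteq R\otimes S.
\]
The last two extensions have degrees $|\Lambda|$ and $2^{\sum c_j}$.
\end{proof}

\begin{theorem}[{VandeBogert \cite[Corollary C]{V}}]\label{thm:V}
Let $Q$ be an elementary abelian $2$-group. If a bounded complex of finitely generated free $\bbF_2Q$-modules has nonzero homology, then its homology has total dimension at least $|Q|$.
\end{theorem}

\begin{proposition}\label{pro:Index}
Let $b_1,\dots,b_k$ be the exponents of $\Gamma$. Then
\begin{enumerate}
\item $r-s\leq\sum_jb_j$,
\item $\rk\Lambda+\dim W(\Gamma')\leq\sum_j\min\{b_j,s+1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
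Let $b_j'$ be the exponents of $\Gamma'$. By \eqref{eqn:Image} and Lemma \ref{lem:Degree} we have $\rk\Lambda+\sum b_j'\leq\sum b_j$. By \eqref{eqn:Index}, part (1) will follow from $\rk G'\leq\sum b_j'$.

We use the construction of Benson and Carlson \cite{BC}. Choose homogeneous classes $z_j\in H^*(\Gamma')$ that restrict to the generators of $D'$. Let $C$ be the tensor product of the cones of the morphisms $z_j:\bbF_2[-|z_j|]\to\bbF_2$ in the bounded derived category of finitely generated $\bbF_2\Gamma'$-modules. The $z_j|_V$ form a regular sequence, so
\[
H^*(V;C)\cong S/(z_1|_V,\dots,z_k|_V),
\]
which has dimension $2^{\sum b_j'}$. As $V$ is a $2$-group, the minimal injective resolution of $C$ over $V$ is then bounded, that is, $C$ is perfect over $V$. Every elementary abelian subgroup of $\Gamma'$ lies in $V$, and projectivity is detected on elementary abelian subgroups \cite{Ch}. Thus $C$ is isomorphic to a bounded complex $F$ of finitely generated free $\bbF_2\Gamma'$-modules. The complex $F^V$ consists of free $\bbF_2G'$-modules and has cohomology $H^*(V;C)$. Theorem \ref{thm:V} gives $\rk G'\leq\sum b_j'$.

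For (2), let $D_1\subseteq S$ be the common kernel of the $\partial_x$ with $x\in W(\Gamma')$. It is standard, its exponents have sum $\dim W(\Gamma')$, and it contains $D'$ and all squares. Write $D=\bbF_2[y_j^{2^{b_j}}]$. If $b_j\leq s+1$, let $f_j$ be the restriction to $E$ of a class in $H^*(\Gamma)$ that extends $y_j^{2^{b_j}}$. Otherwise let $f_j=p_H(y_j)^2$. Now apply Lemma \ref{lem:Degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Divisibility}]
By Proposition \ref{pro:Relations}(3), $J=J_0S$ for an ideal $J_0$ of $D$. So $A=S\otimes_D(D/J_0)$ is free of rank $2^{\sum b_j}$ over $D/J_0$, and $2^{\sum b_j}$ divides $\dim A$. By Proposition \ref{pro:Relations}(1), the preimage of a maximal isotropy subgroup is a maximal elementary abelian subgroup of $\Gamma$. By Proposition \ref{pro:Index}(1), its index divides $2^{\sum b_j}$.
\end{proof}

\section{Lifting the relations for products of real projective spaces}\label{sect:Relations}

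Let $X$ be a finite-dimensional $G$-CW-complex satisfying \eqref{eqn:Ring}, and keep the notation of Section \ref{sect:Extension}. Put $N_i=n_i+1$ and $q_i=2^{\nu(n_i)}$, so that $\binom{N_i}{q_i}$ is odd. Let $v_1,\dots,v_k$ be the basis of $V$ dual to $t_1,\dots,t_k$. In preparation for Theorem \ref{thm:Nontrivial} we assume only:
\begin{equation}\label{eqn:Hyp}
G\text{ permutes }t_1,\dots,t_k\text{ and fixes every }t_i\text{ with }n_i\text{ odd.}
\end{equation}
Let $I$ be the set of all $i$ such that $G$ fixes $t_i$. Write $V=V_0\times V_1$, where $V_0$ is spanned by the $v_i$ with $i\in I$ and $V_1$ by the others. If the action on cohomology is trivial, then $V_0=V$, and the group $\Gamma_0$ below is $\Gamma$.

\begin{proposition}\label{pro:Classes}
Assume \eqref{eqn:Hyp}.
\begin{enumerate}
\item $\Gamma=V_1\rtimes\Gamma_0$ for a subgroup $\Gamma_0$ which is a central extension of $G$ by $V_0$.
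\item A subgroup of $G$ has a fixed point if and only if its preimage in $\Gamma_0$ is elementary abelian.
\item For $i\in I$ there are homogeneous classes $z_i\in H^*(\Gamma_0)$ and $e_i\in K$ with $z_i|_{V_0}=t_i^{q_i}$ and $e_i|_V=t_i^{N_i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $i\notin I$, so that $n_i$ is even, and let $G_i$ be the stabilizer of $t_i$. We argue as in \cite{Cu}. In the Serre spectral sequence for $X_{G_i}\to BG_i$ we have $0=d_2(t_i^{n_i+1})=d_2(t_i)\,t_i^{n_i}$. The monomial $t_i^{n_i}$ spans a direct summand of the $G_i$-module $A$, so $d_2(t_i)=0$. Hence the character $t_i$ of $V$ extends to a real character of the preimage of $G_i$ in $\Gamma$. Inducing one such character for each orbit, we get a real representation $\bigoplus_{i\notin I}\xi_i$ of $\Gamma$, in which the lines $\xi_i$ are permuted and $V$ acts on $\xi_i$ by $t_i$. Choose a unit vector in each $\xi_i$, and let $\Gamma_0$ be the subgroup permuting these vectors. Since $V_1$ acts faithfully as the group of all sign changes and $V_0$ acts trivially, (1) follows.

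Let $\Pi=\Gamma\times V_0$ act on $\widetilde X$ through $\Gamma$. Define $\pi:\Pi\to\Gamma_0$ by $\pi(\gamma,v)=\bar\gamma v$, where $\bar\gamma$ is the projection of $\gamma$ to $\Gamma_0$. The kernel of $\pi$ is isomorphic to $V$ under the first projection, so $H^*_\Pi(\widetilde X)=H^*_{\Gamma_0}(X)$. For $j\in I$ let $u_j\in H^1(\Pi)$ be the class $t_j$ on the second factor.

The monomials $m=\prod t_j^{a_j}$ with $a_j\leq n_j$ form a permuted basis of $A$. Let $\Pi_m$ be the stabilizer of $m$. Let $\widetilde m\in H^*(\Pi_m)$ be the product of $\prod_{j\in I}u_j^{a_j}$ and the top Stiefel--Whitney class of $\bigoplus_{j\notin I}\xi_j^{\oplus a_j}$. Its restriction to $V\times V_0$ is
\[
m'=\prod_{j\in I}u_j^{a_j}\prod_{j\notin I}t_j^{a_j},
\]
and its restriction to $\ker\pi$ is $m$. So Lemma \ref{lem:LH} applies to $Q=\Gamma_0$. This gives the ``if'' part of (2). Conversely, a fixed point of $H$ splits $\Gamma$ over $H$, and hence splits $\Gamma_0\cong\Gamma/V_1$ over $H$.

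Fix $i\in I$. By Lemma \ref{lem:LH} there is a homogeneous class
\[
\widehat e=u_i^{N_i}+\sum_m\tr_{\Pi_m}^\Pi\bigl(\pi^*(c_m)\widetilde m\bigr)\in H^*(\Pi)
\]
that vanishes in $H^*_\Pi(\widetilde X)$. Put $y_j=t_j+u_j$ for $j\in I$. By the double coset formula, $\widehat e$ restricts on the normal subgroup $V\times V_0$ to $u_i^{N_i}$ plus an $\bbF_2[y]$-linear combination of the monomials $m'$. The class $t_i^{N_i}=(u_i+y_i)^{N_i}$ has the same form. Both vanish in
\[
H^*_{V\times V_0}(\widetilde X)=\bbF_2[t,u]/(t_1^{N_1},\dots,t_k^{N_k}),
\]
which is a free $\bbF_2[y]$-module on the $m'$. Hence $\widehat e|_{V\times V_0}=t_i^{N_i}$. Take $e_i=\widehat e|_{\Gamma\times1}$, and take $z_i=c_m$ for the invariant monomial $m=t_i^{N_i-q_i}$. The coefficient of $m'$ in $(u_i+y_i)^{N_i}$ is $y_i^{q_i}$, so $z_i|_{V_0}=t_i^{q_i}$.
\end{proof}

\section{Irreducible extensions and free actions}\label{sect:Irreducible}

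We now study the term $\rk G'$ in \eqref{eqn:Index}. If an element $\gamma$ of a group centralizes an elementary abelian subgroup $W$, let $\rho_\gamma$ denote pullback along the homomorphism $(n,x)\mapsto\gamma^nx$. It takes values in
\[
H^*(\bbZ\times W)=H^*(W)[\epsilon]/(\epsilon^2),\qquad|\epsilon|=1.
\]
In the next proof, condition \eqref{eqn:Irreducible} is the irreducibility condition of \cite[Definition 5.1]{Y2}, and the injectivity of $d_2$ is \cite[Lemma 5.2]{Y2}. The use of the Chevalley--Warning theorem goes back to \cite{Cu}.

\begin{lemma}\label{lem:Irreducible}
Let $1\to V\to\Gamma'\to G'\to1$ be a central extension of elementary abelian $2$-groups in which every involution lies in $V$. Suppose that $\rk G'>\dim W(\Gamma')+l$ for some $l\geq0$. Then there are a subgroup $\Gamma_1\leq\Gamma'$, a subspace $W_2$ of $W=W(\Gamma_1)$, and linear maps $L_\gamma:W\to W$ for $\gamma\in\Gamma_1$, with the following properties.
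\begin{enumerate}
\item $\dim W>l$.
\item If $c\in H^*(\Gamma_1)$ and $\rho_\gamma(c)=c_0+\epsilon c_1\in H^*(\bbZ\times W)$, then
\[
\partial_xc_0=0,\qquad\partial_xc_1=\delta_{L_\gamma x}c_0,\qquad\delta_vc_0=0
\]
for all $x\in W$ and $v\in W_2$.
\item The only subspace of $W$ that contains $W_2$ and is stable under all $L_\gamma$ is $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Gamma_1\leq\Gamma'$ minimal such that $G_1=\Gamma_1/(\Gamma_1\cap V)$ has rank greater than $\dim W(\Gamma_1)+l$. Since $\Gamma_1/W$ is elementary abelian, minimality gives $\Gamma_1\cap V=W$. It also gives
\begin{equation}\label{eqn:Irreducible}
\dim W(\Gamma_2)>\dim W-n\quad\text{if }W\leq\Gamma_2\leq\Gamma_1\text{ and }|\Gamma_1:\Gamma_2|=2^n>1.
\end{equation}

Consider the spectral sequence of $1\to W\to\Gamma_1\to G_1\to1$. For $\lambda\in W^*$, the class $d_2(\lambda)$ is the quadratic form $g\mapsto\lambda(\widetilde g^{\,2})$, where $\widetilde g$ is a lift of $g$. These forms have no nontrivial common zero. The Chevalley--Warning theorem gives $\rk G_1\leq2\dim W$, and (1) follows.

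The map $d_2:E_2^{1,1}\to E_2^{3,0}$ is injective. Otherwise there is a relation $\sum_{j=1}^nx_jd_2(\lambda_j)=0$, with $n\geq1$, in which the $x_j\in H^1(G_1)$ are linearly independent and so are the $\lambda_j$. The $x_j$ form a regular sequence, so each $d_2(\lambda_j)$ lies in $(x_1,\dots,x_n)$. Then the $\lambda_j$ vanish on $W(\Gamma_2)$, where $\Gamma_2$ is the common kernel of the $x_j$ in $\Gamma_1$. This contradicts \eqref{eqn:Irreducible}. Consequently a class $z\in H^2(\Gamma_1)$ with $z|_W=0$ is inflated from $G_1$, and $\rho_\gamma(z)=0$ because $H^2(\bbZ)=0$.

The image of $H^*(\Gamma_1)\to H^*(W)$ is standard and is zero in degree one. So its part of degree two is $\{\lambda^2:\lambda\in W_2^\perp\}$ for a subspace $W_2\leq W$. If $z|_W=\lambda^2$, then $\rho_\gamma(z)=\lambda^2+\epsilon\lambda'$, and by the previous paragraph $\lambda'$ depends only on $\lambda$. Extend the linear map $\lambda\mapsto\lambda'$ from $W_2^\perp$ to $W^*$, and let $L_\gamma$ be its transpose. Thus
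\begin{equation}\label{eqn:DegreeTwo}
\rho_\gamma(z)=\lambda^2+\epsilon(\lambda\circ L_\gamma).
\end{equation}

Now let $c\in H^*(\Gamma_1)$. Write its pullback under the multiplication $\Gamma_1\times W\to\Gamma_1$ as $\sum_az_a\otimes f_a$, with each $z_a$ homogeneous. Then
\[
\rho_\gamma(c)(y+y')=\sum_a\rho_\gamma(z_a)(y')\,f_a(y).
\]
Substitute $y'=Tx$ and compare the coefficients of $T$, $T^2$ and $\epsilon T$. We obtain
\[
\partial_xc_0=0,\qquad\delta_xc_0=\sum_{|z_a|=2}\lambda_a(x)f_a,\qquad\partial_xc_1=\sum_{|z_a|=2}\lambda_a(L_\gamma x)f_a,
\]
where $z_a|_W=\lambda_a^2$. This proves (2).

For (3), let $U\supseteq W_2$ be stable under all $L_\gamma$. Given $\lambda\in U^\perp$, choose $z\in H^2(\Gamma_1)$ with $z|_W=\lambda^2$. By \eqref{eqn:DegreeTwo}, $\rho_\gamma(z)$ vanishes on $\bbZ\times U$ for every $\gamma$. So in the extension of $\Gamma_1$ by $\bbZ/2$ with class $z$, the preimage of $U$ is central and elementary abelian. Dividing by a complement to $\bbZ/2$ in this preimage shows that $z$ is inflated from $\Gamma_1/U$. Hence all exponents of the extension $1\to W/U\to\Gamma_1/U\to G_1\to1$ are at most $1$. By Proposition \ref{pro:Index}(1), there is a subgroup $\Gamma_2\geq W$ of index at most $|W/U|$ in $\Gamma_1$ with $W(\Gamma_2)\leq U$. If $U\neq W$, then $\Gamma_2\neq\Gamma_1$, and this contradicts \eqref{eqn:Irreducible}.
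\end{proof}

\begin{proposition}\label{pro:Free}
Let $X$ satisfy \eqref{eqn:Ring} and \eqref{eqn:Hyp}, and let $l=\#\{i:\nu(n_i)\geq2\}$. Suppose that $V_0\leq\Gamma'\leq\Gamma_0$ and that every involution of $\Gamma'$ lies in $V_0$. Then
\[
\rk(\Gamma'/V_0)\leq\dim W(\Gamma')+l.
\]
\end{proposition}

\begin{proof}
Suppose not, and apply Lemma \ref{lem:Irreducible}. Put $\lambda_i=t_i|_W$, and let $\bar J$ be the ideal $(\lambda_1^{N_1},\dots,\lambda_k^{N_k})$ of $H^*(W)$. If $N_i$ is odd, then $\lambda_i=0$: either $i\notin I$, or $t_i$ extends to the character $z_i$ of $\Gamma_0$. So only indices with $N_i$ even play a role. Let $U$ be the subspace of all $v\in W$ such that
\[
\delta_v(\lambda_i^{N_i})=\tbinom{N_i}{2}\lambda_i(v)\lambda_i^{N_i-2}\in\bar J\qquad\text{for all }i.
\]
For $v\in U$ the operator $\delta_v$ preserves $\bar J$. Lemma \ref{lem:Irreducible}(2), applied to the classes $e_i|_{\Gamma_1}$, shows that $W_2\subseteq U$. We claim that $U$ is stable under every $L_\gamma$.

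Let $N_i\equiv2\pmod4$, and write $\rho_\gamma(e_i)=\lambda_i^{N_i}+\epsilon c_1$. On $H^*(W)$ we have $Sq^1=\sum_jy_j^2\partial_{x_j}$ for dual bases $(x_j)$ and $(y_j)$. Lemma \ref{lem:Irreducible}(2) therefore gives
\[
\rho_\gamma(Sq^1e_i)=\epsilon f,\qquad\text{where }f=Sq^1c_1=\lambda_i^{N_i-2}(\lambda_i\circ L_\gamma)^2.
\]
The class $Sq^1e_i$ vanishes on $V$, so it defines an element $\sigma\in E_\infty^{1,*}\subseteq H^1(G;S)$ in the spectral sequence of $\Gamma$. It also lies in $K$. No differential hits the column $E^{1,*}$ of the spectral sequence of $X_G\to BG$, so $\sigma$ maps to zero in $H^1(G;A)$. By naturality, $\sigma$ pulls back to $f\in H^*(W)=H^1(\bbZ;H^*(W))$. Since $S\to H^*(W)/\bar J$ factors through $A$, we conclude that $f\in\bar J$.

If $v\in U$, then $\delta_vf\in\bar J$. As $\lambda_i^{N_i-2}$ is a fourth power, $\delta_vf=\lambda_i(L_\gamma v)\lambda_i^{N_i-2}$. Thus $L_\gamma v\in U$, as claimed. By Lemma \ref{lem:Irreducible}(3), $U=W$.

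Given $0\neq v\in W$, choose $i$ with $\lambda_i(v)\neq0$ and $N_i$ as small as possible. The image of $\bar J$ in $H^*(\langle v\rangle)$ is zero in degrees below $N_i$. Since $v\in U$, the integer $\binom{N_i}{2}$ is even, so $4$ divides $N_i$. Hence the $l$ forms $\lambda_i$ with $4\mid N_i$ have no nontrivial common zero on $W$. This contradicts $\dim W>l$.
\end{proof}

\section{Actions on products of high-dimensional projective spaces}\label{sect:Stable}

In this section $X$ is as in Theorem \ref{thm:Main}, and $n=\min_in_i$. Let $E\leq\Gamma$ be the preimage of a maximal isotropy subgroup of rank $s$. We use the notation $H,R,\Lambda,\Gamma',G'$ of Section \ref{sect:Index}. For $\gamma\in\Gamma'$ we now let $\rho_\gamma$ take values in $H^*(\bbZ\times E)$. Inhomogeneous classes with constant term $1$ are inverted as formal power series. We first construct a substitute for the equivariant Stiefel--Whitney class of the tangent bundle.

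\begin{lemma}\label{lem:SW}
There is a class $w=1+w_1+\dots+w_n\in H^*(\Gamma)$ with the following properties.
\begin{enumerate}
\item $w|_V$ agrees with $\prod_i(1+t_i)^{N_i}$ in degrees at most $n$.
\item Put $\bar w=w|_E$. For $\gamma\in\Gamma'$, write $\rho_\gamma(w)=\bar w(1+\epsilon\phi)$ with $\phi=\sum_{j\geq0}\phi_j$ and $\phi_j\in H^j(E)$. Then $Sq^i\phi_j=\binom ji\phi_{i+j}$ whenever $i+j<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes $e_1,\dots,e_k$ of Proposition \ref{pro:Classes} restrict to a regular sequence on the central subgroup $V$. By Duflot's theorem \cite{Du}, in the form given in \cite{BH}, such classes form a regular sequence in $H^*(\Gamma)$. Proposition \ref{pro:Relations}(2) then shows that $H^*(\Gamma)/K$ and $H^*(\Gamma)/(e_1,\dots,e_k)$ have the same Poincar\'e series. So $K=(e_1,\dots,e_k)$, and $K/K^2$ is free on the $e_i$ over $B=H^*(\Gamma)/K$.

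The Steenrod algebra acts on the free rank one $B$-module $\Omega=\bigwedge^k_B(K/K^2)$, and the Cartan formula holds. The total square multiplies $e_1\wedge\dots\wedge e_k$ by an element of $B$. Let $w$ be its part in degrees at most $n$, where $K$ is zero. The same construction for $J/J^2$ gives $\prod(1+t_i)^{N_i}$, which proves (1).

Extend scalars in $\Omega$ from $B$ to $H^*(\bbZ\times E)/H^{>n}(\bbZ\times E)$, once along $\rho_1$ and once along $\rho_\gamma$. The homomorphisms from the first module to the second form a free module of rank one with a Steenrod action. Its generator $\eta$ satisfies $Sq^{j+1}\eta=\epsilon\phi_j\eta$. For $0<i\leq j$, apply to $\eta$ the Adem relation
\[
Sq^iSq^{j+1}=\tbinom jiSq^{i+j+1}+\sum_{0<c\leq i/2}\tbinom{j-c}{i-2c}Sq^{i+j+1-c}Sq^c.
\]
We have $\epsilon^2=0$, and $Sq^{i+j+1-c}\phi_{c-1}=0$ by instability. This gives (2) for $0<i\leq j$. The other cases are trivial.
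\end{proof}

\begin{lemma}\label{lem:Symmetry}
Let $M\geq2$ be a power of $2$. Suppose that classes $\phi_j\in H^j(E)$ satisfy $Sq^i\phi_j=\binom ji\phi_{i+j}$ for $i+j<5M$. Then $\partial_x\delta_v\phi_j=\partial_v\delta_x\phi_j$ for all $x,v\in E$ and all $j<M$.
\end{lemma}

\begin{proof}
We may assume that $j\geq3$ and that $x,v$ are the first two vectors of a basis of $E$. Let $y_1,y_2,\dots$ be the dual basis, and let $\partial_a,\delta_a$ be the operators attached to the $a$-th basis vector. For a power $N\geq2$ of $2$, let $Q^{[N]}=\sum_ay_a^N\partial_a$. Let $Pf$ be the coefficient of $T^2$ in $f(y_1+Ty_1^M,y_2+Ty_2^M,\dots)$. These operators are the actions of elements of the Milnor basis of the Steenrod algebra \cite{Mi}.

In $\bbF_2[u]$ with $|u|=1$ we have $Q^{[2M]}Pu^j=\binom j2Q^{[4M]}u^{j-2}$, and both sides have degree $j+4M-3<5M$. The linear map $u^i\mapsto\phi_i$ commutes with Steenrod operations in this range. Hence
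\[
Q^{[2M]}P\phi_j=\sum_{a,b}y_a^{2M}y_b^{2M}\,\partial_a\delta_b\phi_j+\sum_a\sum_{b<c}y_a^{2M}y_b^My_c^M\,\partial_a\partial_b\partial_c\phi_j
\]
lies in the ideal $(y_1^{4M},y_2^{4M},\dots)$. All the derivatives on the right have degree less than $M$. So the coefficient of $y_1^{2M}y_2^{2M}$, which is $\partial_1\delta_2\phi_j+\partial_2\delta_1\phi_j$, must vanish.
\end{proof}

\begin{proposition}\label{pro:Stable}
If $n\geq2^{s+6}$, then $r-s\leq\sum_i\mu_s(n_i)$.
\end{proposition}

\begin{proof}
Put $M=2^{s+3}$ and $W'=W(\Gamma')$. By \eqref{eqn:Image}, $\bar w$ is killed by $\partial_x$ for all $x\in W'$. So
\[
U'=\{v\in W' : \delta_v\bar w_j=0\text{ for all }j\leq M/2\}
\]
is a subspace. By \eqref{eqn:Index}, it is enough to prove
\begin{align}
\rk G'&\leq\dim W'+\dim U',\label{eqn:First}\\
\rk\Lambda+\dim W'+\dim U'&\leq\sum_i\mu_s(n_i).\label{eqn:Second}
\end{align}

Suppose that \eqref{eqn:First} fails, and apply Lemma \ref{lem:Irreducible} with $l=\dim U'$. If $E'$ is a complement to $W$ in $E$, then $\Gamma_1E=\Gamma_1\times E'$. By the K\"unneth formula, the identities of Lemma \ref{lem:Irreducible}(2) hold in $H^*(\bbZ\times E)$ for every class coming from $\Gamma$, in particular for $w$. With $\phi$ as in Lemma \ref{lem:SW}, they give
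\[
\partial_x\phi=(\delta_{L_\gamma x}\bar w)/\bar w\qquad(x\in W).
\]
For $v,x\in W$, let $\beta(v,x)$ be the part in degrees at most $M-4$ of
\[
\delta_v\Bigl(\frac{\delta_x\bar w}{\bar w}\Bigr)=\frac{\delta_v\delta_x\bar w}{\bar w}+\frac{\delta_v\bar w\;\delta_x\bar w}{\bar w^2}.
\]
Then $\beta$ is symmetric and bilinear, and its radical contains $W_2$. Moreover,
\[
\beta(v,L_\gamma x)=\sum_{j<M}\delta_v\partial_x\phi_j.
\]
Since $5M\leq n$, Lemmas \ref{lem:SW} and \ref{lem:Symmetry} give $\beta(v,L_\gamma x)=\beta(x,L_\gamma v)$. So the radical of $\beta$ is stable under every $L_\gamma$, and $\beta=0$ by Lemma \ref{lem:Irreducible}(3). Taking $x=v$, we see that $(\delta_v\bar w/\bar w)^2$ vanishes in degrees at most $M-4$. Hence $\delta_v\bar w$ vanishes in degrees at most $M/2-2$, for every $v\in W$. This says that $W\subseteq U'$, which contradicts $\dim W>l$.

To prove \eqref{eqn:Second}, let $D_1\subseteq S$ be the common kernel of the $\partial_x$ with $x\in W'$ and the $\delta_v$ with $v\in U'$. A basis of $V$ adapted to $U'\subseteq W'$ shows that $D_1$ is standard, with exponents of sum $\dim W'+\dim U'$. The graded ring $(R\otimes D_1)^\Lambda$ contains the classes $p_H(t_i)^4$ and the $\bar w_j$ with $j\leq M/2$. It is stable under all $\partial_v^{(j)}$ with $v\in V$, since these commute with $\Lambda$. Its image $D_2$ in $S$ is therefore stable under the same operators, and contains every $t_i^{2^{s+2}}$ and the components of $\omega=\prod_i(1+t_i)^{N_i}$ in degrees at most $2^{s+2}$. Now
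\[
\bigl(\partial_{v_i}^{(q_i)}\omega\bigr)/\omega=(1+t_i)^{-q_i}=1+t_i^{q_i}+\cdots,
\]
and the component of degree $q_i$ on the left involves $\omega$ only in degrees at most $2q_i$. So $t_i^{q_i}\in D_2$ if $q_i\leq2^{s+1}$. Thus $D_2$ contains $t_i^{2^{\mu_s(n_i)}}$ for every $i$, and Lemma \ref{lem:Degree} gives \eqref{eqn:Second}.
\end{proof}

\section{Proof of the Main Theorem}\label{sect:MainThm}

Let $l=\#\{i:\nu(n_i)\geq2\}$. The right-hand side of Theorem \ref{thm:Main}(b) equals
\[
\sum_i\min\{\nu(n_i),s+1\}+l.
\]
In particular, it is a nondecreasing function of $s$.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Part (c) is Proposition \ref{pro:Stable}. For (a) and (b) we need only hypothesis \eqref{eqn:Hyp}. Let $D$ be the image of $H^*(\Gamma_0)\to H^*(V_0)$, and let $b_j$ be its exponents. By Proposition \ref{pro:Classes}(2), the preimage in $\Gamma_0$ of the given maximal isotropy subgroup is a maximal elementary abelian subgroup. Propositions \ref{pro:Index} and \ref{pro:Free}, together with \eqref{eqn:Index}, give
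\begin{equation}\label{eqn:Exponents}
r-s\leq\sum_jb_j\qquad\text{and}\qquad r-s\leq\sum_j\min\{b_j,s+1\}+l.
\end{equation}
For $p\geq1$, let $C_p$ be the quotient of $H^*(V_0)$ by the ideal generated by the elements of positive degree in $D$ and the $2^p$-th powers of linear forms. Then $\log_2\dim C_p=\sum_j\min\{b_j,p\}$. By Proposition \ref{pro:Classes}(3), $t_i^{q_i}=0$ in $C_p$ for all $i\in I$. Hence
\[
\sum_j\min\{b_j,p\}\leq\sum_i\min\{\nu(n_i),p\}.
\]
Taking $p$ large gives (a), and taking $p=s+1$ gives (b).
\end{proof}

The two reductions in the next proof follow ideas of \cite[Proposition 2.1 and Theorem 2.4]{AY}.

\begin{proof}[Proof of Theorem \ref{thm:Nontrivial}]
Suppose first that $G$ permutes the $t_i$. Let $\mathcal O$ run over the orbits of $G$ on the set of $t_i$ with $n_i$ odd. Write $|\mathcal O|=2^{d_{\mathcal O}}$, and let $\nu_{\mathcal O}\geq1$ be the common value of $\nu(n_i)$ on $\mathcal O$. The kernel $G^+$ of the action on these orbits has index at most $2^{\sum d_{\mathcal O}}$ and satisfies \eqref{eqn:Hyp}. Form $V_0$, $V_1$, $\Gamma_0$, $b_j$ and $C_p$ for $G^+$.

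We may regard $\Gamma_0$ as a normal subgroup of $\Gamma/V_1$. Conjugation changes an element of $\Gamma_0$ by an element of its central subgroup $V_0$, and so does not change its square. Hence $W(\Gamma_0)$ is fixed by $G$. If $t_i$ and $t_j$ lie in one orbit $\mathcal O$, then $t_i+t_j$ vanishes on $W(\Gamma_0)$ and extends to a character of $\Gamma_0$. So $t_i=t_j$ in $C_p$, and
\[
\sum_{\mathcal O}d_{\mathcal O}+\sum_j\min\{b_j,p\}\leq\sum_{\mathcal O}\bigl(d_{\mathcal O}+\min\{\nu_{\mathcal O},p\}\bigr)\leq\sum_i\min\{\nu(n_i),p\}.
\]
Here we used that $d+c\leq2^dc$ for $c\geq1$. A maximal isotropy subgroup of $G^+$ has rank at most $s$, so \eqref{eqn:Exponents} for $G^+$ gives (a) and (b) for $G$.

Now let $\psi$ be any automorphism of the graded ring $A$, with $\psi(t_i)=\sum_jc_{ij}t_j$. It preserves $J$ and acts invertibly on $J/(t_1,\dots,t_k)J$. This space has basis $\{t_i^{N_i}\}$, and the action sends $t_i^{N_i}$ to $\sum_{j:\,N_j=N_i}c_{ij}t_j^{N_j}$. So there is a permutation $\sigma$ with $N_{\sigma i}=N_i$ and $c_{i,\sigma i}=1$ for all $i$. If $c_{ij}=1$ and $j\neq\sigma i$, then the monomial $t_{\sigma i}^{N_i-q_i}t_j^{q_i}$ occurs in $\psi(t_i)^{N_i}\in J$, which forces $n_j<q_i$. Thus the set $\{\psi(t_1),\dots,\psi(t_k)\}$ has the form
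\[
\Bigl\{\,t_i+\sum_{j\neq i,\ n_j<q_i}c'_{ij}t_j\ :\ 1\leq i\leq k\Bigr\}.
\]
There are at most $2^\tau$ such sets. For an arbitrary action, the stabilizer of the set $\{t_1,\dots,t_k\}$ therefore has index at most $2^\tau$ in $G$, and the first case applies to it.
\end{proof}

\begin{example}\label{ex:Sharp}
Fix $s$ and $n_1,\dots,n_k$, and put $c_i=\mu_s(n_i)$. Let $G=H\times G_1\times\dots\times G_k$, where $H=(\bbZ/2)^s$ has coordinates $h_1,\dots,h_s$ and $G_i=(\bbZ/2)^{c_i}$. We define a homomorphism $H\times G_i\to O(2^{c_i})/\{\pm1\}$ and a quadratic form $\alpha_i$ such that the lifts of an element $g$ have square $(-1)^{\alpha_i(g)}$.

If $c_i=0$, the homomorphism is trivial and $\alpha_i=0$. If $c_i=1$, let $G_i$ act by a quarter turn of the plane, so that $\alpha_i=u^2$, where $u$ is the coordinate of $G_i$. If $c_i\geq2$, give $G_i$ coordinates $x_1,\dots,x_{c_i-2},u,v$. Take the tensor product of $c_i-2$ copies of the plane representation of $D_8$ and the $4$-dimensional real representation of $Q_8$, arranged so that
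\[
\alpha_i=h_1x_1+\dots+h_{c_i-2}x_{c_i-2}+u^2+uv+v^2.
\]
The direct sum of $(n_i+1)/2^{c_i}$ copies defines an action of $G$ on $\bbR P^{n_i}$. The resulting action on $\prod\bbR P^{n_i}$ is trivial on mod-$2$ cohomology, and a subgroup has a fixed point exactly when all $\alpha_i$ vanish on it. They vanish on $H$. If they vanish on a coset $gH$, then in each $G_i$ the coordinates $x_j$ of $g$ are zero, and then so are $u$ and $v$. Hence $H$ is a maximal isotropy subgroup, and $r-s=\sum_i\mu_s(n_i)$.
\end{example}

We have not proved the sharp inequality $r-s\leq\sum\mu_s(n_i)$ for every cohomologically trivial action. By Theorem \ref{thm:Main}, it could fail only if there are at the same time a factor with $2\leq\nu(n_i)\leq s+1$, a factor with $\nu(n_j)\geq s+3$, and a factor of dimension less than $2^{s+6}$. We also do not know whether the term $\tau$ can always be omitted from inequality (a) in Theorem \ref{thm:Nontrivial}. For finite complexes with every $n_i+1$ a power of $2$ it can, by \cite[Corollary B]{V}.

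\end{document}
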